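\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{conj}[thrm]{Conjecture}
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{corx}[thrmx]{Corollary}
\theoremstyle{definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\overline{\mathcal{C}}}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}

\title[Positivity of Schur classes in lower degrees]{Positive representatives for Schur classes of an ample vector bundle in lower degrees}
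\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xiao proved that the non-zero Schur classes $s_\lambda(E)$ of degree $n-1$ of an ample vector bundle on a projective $n$-fold contain strictly positive forms, and conjectured positivity in all degrees. We extend his theorem to lower degrees. Let $b$ be the least multiplicity of $1,\dots,\lambda_1-1$ among the parts of $\lambda$. We show that $s_\lambda(E)$ contains a strictly strongly positive form whenever $n-|\lambda|\le b+1$, provided that $\lambda_1=2$ or that the column lengths of $\lambda$ satisfy explicit linear inequalities. The proviso is automatic in rank two, and the result reaches down to degree $(n+1)/2$. The bound $b+1$ is asymptotically optimal: for every $\lambda$ with $\lambda_1\ge2$ and in every rank $r\ge\lambda_1$, positivity can fail as soon as $n-|\lambda|\ge b+\sqrt{b+4}$.
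\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Schur classes of positive vector bundles}
Let $E$ be a holomorphic vector bundle of rank $r$ on a smooth complex projective variety $X$ of dimension $n$. A partition $\lambda$ of $k\le n$ with parts at most $r$ determines the Schur class
\[
s_\lambda(E)=\det\big[c_{\lambda_i-i+j}(E)\big]\in H^{k,k}(X,\R).
\]
Thus $s_{(k)}=c_k$ is a Chern class and $s_{(1^k)}=s_k$ is a Segre class. If $E$ is ample, then $s_\lambda(E)$ has positive degree on every $k$-dimensional subvariety, by the theorem of Fulton and Lazarsfeld \cite{FL}.

Griffiths \cite{Gri} proposed a differential-geometric source for such inequalities: an ample bundle should carry a positively curved Hermitian metric, and the Schur forms of such a metric should be positive. The second statement holds in many cases \cite{Gul,DF,Fin,Wan}. In general, however, both have recently been disproved; see \cite{DX,OAI} for the first and \cite{Du} for the second.

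\subsection{Xiao's theorem and conjecture}
One can still ask for a positive form in the class without requiring it to come from a metric. Xiao proved the following result, using the Hodge index theorem of Ross and Toma \cite{RT1}.

\begin{thrm}[Xiao \cite{Xiao}]\label{xiao}
If $E$ is ample and $|\lambda|=n-1$, then $s_\lambda(E)$ contains a smooth strictly positive form.
\end{thrm}

\begin{conj}[Xiao \cite{Xiao}]\label{conj}
If $E$ is ample, then every Schur class of $E$ contains a smooth positive form.
\end{conj}

In degree $n$ this is the theorem of Fulton and Lazarsfeld. It also holds for Segre classes, which are fibre integrals of powers of a K\"ahler form. For arbitrary ample bundles we know of no other case in the literature.

\subsection{The main results}
Since Segre classes are settled, assume that the largest part $t=\lambda_1$ satisfies $2\le t\le r$. Let $\mu=(\mu_1,\dots,\mu_t)$ be the conjugate partition, so that $\mu_i$ counts the parts of $\lambda$ which are at least $i$. The relevant invariant turns out to be
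\[
b(\lambda)=\min_{1\le i<t}(\mu_i-\mu_{i+1}),
\]
the least multiplicity of $1,\dots,t-1$ among the parts of $\lambda$. We call a $(k,k)$ form $\Phi$ \emph{strictly positive} if $\Phi-\omega^k$ is strongly positive for some K\"ahler form $\omega$. For $k=n-1$ this is the notion in Theorem \ref{xiao}.

\begin{thrmx}\label{A}
Let $E$ be an ample vector bundle of rank $r$ on a smooth projective variety of dimension $n$. Let $\lambda$ be as above and put $l=n-|\lambda|\ge0$. Assume that
\[
l\le b(\lambda)+1 .
\]
If $t\ge3$, assume moreover that
\begin{equation}\label{growth}
\mu_i\ge 3(l+\mu_{i+1}+\dots+\mu_t)+2r-7\qquad\text{for }1\le i\le t-2 .
\end{equation}
Then $s_\lambda(E)$ contains a smooth closed strictly positive form.
\end{thrmx}

\begin{exmple}
Let $E$ be ample. The following classes contain strictly positive forms.
\begin{enumerate}
\item In any rank $r\ge2$, the class $c_1s_{k-1}-s_k$ for $2\le k\le n\le 2k-1$. An instance is $c_1c_2-c_3$ on a fivefold.
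\item In rank two, where every Schur class has the form $c_2^qs_b$, all those with $2q+b\le n\le 2q+2b+1$.
\item In rank three, the class of degree $n-2$ given by $\lambda=(3,2,1^{n-7})$, for $n\ge19$.
\end{enumerate}
For fixed $r$ and $l$, Theorem \ref{A} applies to a positive proportion of the partitions of $n-l$ with parts at most $r$, as $n\to\infty$. For $r=2$ the proportion tends to one.
\end{exmple}

The bound $b(\lambda)+1$ is asymptotically optimal.

\begin{thrmx}\label{B}
Let $\lambda$ be any partition with $2\le\lambda_1\le r$, and let $l$ be an integer with
\[
l\ge b(\lambda)+\sqrt{b(\lambda)+4}.
\]
There are a smooth projective variety $X$ of dimension $|\lambda|+l$, an ample vector bundle $E$ of rank $r$, and a smooth closed strongly positive $(l,l)$ form $\Omega$ on $X$, such that $\int_Xs_\lambda(E)\wedge\Omega<0$. In particular, $s_\lambda(E)$ contains no positive form.
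\end{thrmx}

So Conjecture \ref{conj} holds in all dimensions only for Segre classes. In the first degree not covered by Theorem \ref{xiao}, the two bounds meet.

\begin{corx}\label{cor}
Let $|\lambda|=n-2$, and assume that $\lambda_1=2$ or that \eqref{growth} holds. Then $s_\lambda(E)$ contains a positive form for all ample bundles of rank $r$ on all smooth projective $n$-folds if and only if each of $1,\dots,\lambda_1$ occurs as a part of $\lambda$.

In particular, in rank two and degree $n-2$, Conjecture \ref{conj} is true for odd $n$. For even $n\ge4$ it fails for exactly one Schur class, namely $c_2^{(n-2)/2}$.
\end{corx}

Indeed, Theorem \ref{A} applies if $b(\lambda)\ge1$, and Theorem \ref{B} applies if $b(\lambda)=0$.

\begin{rmk}
The natural guess is that Conjecture \ref{conj} holds precisely when $l\le b(\lambda)+1$. We do not prove this. We do not know whether \eqref{growth} can be dropped for $l\ge2$, and for $b=b(\lambda)\ge1$ the range $b+2\le l<b+\sqrt{b+4}$ remains open.
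\end{rmk}

The idea behind Theorem \ref{A} is that the kernel $K$ of a line bundle quotient $E\to L$ becomes positive after intersecting with a high power of $c_1(L)$. We prove this in two forms. When $K$ has rank one, the Fulton--Lazarsfeld inequalities supply the hypotheses of the numerical criterion for complex Hessian equations recently proved in \cite{CNX,FLZZ}. In any rank, we show directly that $K$ is nef on very general complete intersections of large codimension. For Theorem \ref{B} we construct $\Omega$ on a determinantal model on which the bundle is not nef, and then deform the model.

Section \ref{prel} collects the tools. Theorems \ref{A} and \ref{B} are proved in Sections \ref{secA} and \ref{secB}.

\section{Preliminaries}\label{prel}

\subsection{$\Q$-twisted vector bundles}
We use $\Q$-twisted bundles $E\langle\delta\rangle$, where $\delta$ is a $\Q$-divisor, as in \cite[Section 6.2]{Laz}. The Chern roots of $E\langle\delta\rangle$ are those of $E$ increased by $\delta$. In an exact sequence all terms carry the same twist. Pull-backs and quotients of nef bundles are nef, and a nef bundle twisted by an ample class is ample. A twisted bundle becomes an ordinary one on a suitable finite cover, which can be taken smooth if the base is smooth \cite{BG}, \cite[Theorem 4.1.10]{Laz}.

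\begin{lem}\label{FL}
Let $E$ be a nef $\Q$-twisted bundle on an irreducible projective variety $V$. Every product of Chern classes of $E$ and of nef divisor classes, of total degree $\dim V$, has non-negative degree.
\end{lem}

\begin{proof}
By continuity we may take the bundle and the divisor classes ample and rational. Cut by general divisors and pass to a finite cover. A product of Chern classes is a non-negative combination of Schur classes, so \cite{FL} applies.
\end{proof}

\subsection{Schur classes}
Write $S_\mu(E)$ for the Schur symmetric function of shape $\mu$ in the Chern roots $x_1,\dots,x_r$ of $E$. Then $s_\lambda(E)=S_\mu(E)$ when $\mu$ is conjugate to $\lambda$.

Let $\pi:\PP(E)\to X$ be the bundle of rank one quotients, with universal sequence $0\to K\to\pi^*E\to L\to0$, and put $x=c_1(L)$. If $\bar\mu=(\mu_2,\mu_3,\dots)$, then
\begin{equation}\label{push}
\pi_*\big(x^{\mu_1+r-1}S_{\bar\mu}(K)\big)=S_\mu(E).
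\end{equation}
This classical formula is the expansion along the first row of the numerator of $S_\mu=\det[x_j^{\mu_i+r-i}]/\det[x_j^{r-i}]$.

Following \cite{RT1}, we define the derived classes by $S_\mu(E\langle\delta\rangle)=\sum_iS^{(i)}_\mu(E)\,\delta^i$. If $\mu$ has at most $r$ parts, the last of them is the positive constant $S_\mu^{(|\mu|)}=S_\mu(1,\dots,1)$.

\subsection{Positive forms and currents}
Our terminology is that of \cite[Chapter III]{Dem}. At a point, the \emph{strongly positive} forms are the sums of products of forms $i\zeta\wedge\bar\zeta$ with $\zeta$ of type $(1,0)$. The \emph{positive} forms make up the dual cone. A form is strictly positive exactly when it lies everywhere in the interior of the strongly positive cone.

Let $\cC(X)$ be the set of classes of closed strictly positive forms. In each bidegree $(k,k)$ it is an open convex cone. Its closure $\bC(X)$ contains the class of every closed strongly positive form, and $\cC(X)+\bC(X)\subset\cC(X)$. Integration along the fibres of a holomorphic submersion preserves strong positivity, and hence preserves $\bC$.

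\begin{lem}\label{extend}
Let $Z$ be a submanifold of a projective manifold $X$, and let $\gamma\in H^{k,k}(X,\R)$.
\begin{enumerate}
\item If $\gamma|_Z\in\cC(Z)$, then $\gamma$ contains a closed form which is strictly positive on $Z$ and on all small deformations of $Z$ in $X$.
\item Suppose that $Z$ is the transverse intersection of $p$ members of a very ample linear system $\Lambda$ of class $h$. If $\gamma|_Z\in\bC(Z)$, then $\gamma\cdot h^p\in\bC(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take any closed real $(k,k)$ form $\Phi_0$ in $\gamma$. By the $\partial\bar\partial$-lemma, $\Phi_0|_Z+\ddb\eta$ is strictly positive for some real form $\eta$ on $Z$. Extend $\eta$ smoothly to $X$ and take $\Phi=\Phi_0+\ddb\eta$. Strict positivity is an open condition.

(2) After adding $\varepsilon h^k$ to $\gamma$, we may take $\Phi$ as in (1). Let $u,v$ be the projections of the incidence variety in $X\times\Lambda^p$ to $X$ and $\Lambda^p$. Then $u$ is a fibre bundle, and $v$ is a submersion near its fibre $Z$. Let $\nu$ be a non-negative top degree form of mass one on $\Lambda^p$, supported close to the point defining $Z$. The form $u^*\Phi\wedge v^*\nu$ is closed and strongly positive, and its push-forward by $u$ represents $\gamma\cdot h^p$.
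\end{proof}

A current is positive if it is non-negative on strongly positive test forms. It is then of order zero, and its density with respect to its trace measure is a positive form almost everywhere. The next fact belongs to the support theory of \cite{Bas}; we include the short proof.

\begin{lem}\label{tangent}
Let $\Theta$ be a positive current with $\ddb\Theta=0$, and let $u$ be a local holomorphic function. Then $\mathbf 1_{\{u=0\}}\Theta\wedge i\,du\wedge d\bar u=0$.
\end{lem}

\begin{proof}
The functions $\chi_\varepsilon=\varepsilon\log(1+|u|^2/\varepsilon)$ tend to $0$ locally in $C^1$, and $\ddb\chi_\varepsilon=(1+|u|^2/\varepsilon)^{-2}\,i\,du\wedge d\bar u$. For a test form $\beta$, let $\varepsilon\to0$ in $\langle\Theta,\ddb(\chi_\varepsilon\beta)\rangle=0$ and use dominated convergence.
\end{proof}

Suppose that $\Theta$ has bidegree $(1,1)$. By the lemma, its part on a smooth hypersurface $\{u=0\}$ is a measure times $i\,du\wedge d\bar u$. By stratification, it puts no mass on analytic sets of codimension at least two.

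\subsection{A numerical criterion for Hessian positivity}
Let $\sigma_i$ be the elementary symmetric functions, and let $\Gamma_j=\{\sigma_1>0,\dots,\sigma_j>0\}$ be the G{\aa}rding cone. Recall that deleting one entry from a vector in $\Gamma_j$ gives a vector in $\Gamma_{j-1}$.

\begin{thrm}[Chen--Nie--Xu]\label{hess}
Let $P$ be a projective manifold of dimension $p+j$ with $j\ge1$. Let $\chi$ be a K\"ahler form and let $\beta\in H^{1,1}(P,\R)$. Suppose there is $c>0$ such that
\[
\int_V\beta^i\wedge\chi^{\dim V-i}\ge c\int_V\chi^{\dim V}
\]
for every irreducible subvariety $V\subseteq P$ and every $0\le i\le\dim V-p$. Then $\beta$ contains a smooth form whose eigenvalues with respect to $\chi$ lie in $\Gamma_j$ at every point.
\end{thrm}

This is contained in \cite[Corollary 1.5]{CNX}; for $j=1$ it amounts to solving the Laplace equation. It also follows from Murakami's conjectural criterion, proved by Fu, Li, Zhang and Zhang \cite{FLZZ}.

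\section{Proof of Theorem \ref{A}}\label{secA}

Throughout this section we consider sequences of $\Q$-twisted bundles
\begin{equation}\label{seq}
0\to M\to Q\to L\to0,\qquad x=c_1(L),\quad z=c_1(M),
\end{equation}
with $L$ and $M$ of rank one. If $Q$ is nef then so is $x$, while $z$ need not be. We shall use the identity $z^ix^s=c_2(Q)^i\,x^{s-i}$, valid for $i\le s$.

\subsection{Kernels of rank one}

\begin{prop}\label{rankone}
Let \eqref{seq} be given on a projective manifold $P$, with $Q$ nef. If $a\ge1$ and $a+p\le\dim P\le2p$, then $x^pz^a\in\bC(P)$.
\end{prop}

\begin{proof}
Let $\delta$ be an ample $\Q$-divisor, and put $x_\delta=x+\delta$ and $z_\delta=z+\delta$. Choose a K\"ahler form $\chi$ in $x_\delta$, and $0<\varepsilon<1$ such that $\delta-\varepsilon x_\delta$ is ample. Let $V$ be an irreducible subvariety of dimension $v$, and let $0\le i\le v-p$. Since $v\le2p$, we have $2i\le v$. Lemma \ref{FL} therefore gives
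\[
\int_Vz_\delta^ix_\delta^{v-i}
=\int_V\big(c_2(Q)+c_1(Q)\delta+\delta^2\big)^ix_\delta^{v-2i}
\ge\int_V\delta^{2i}x_\delta^{v-2i}\ge\varepsilon^{\dim P}\int_Vx_\delta^v .
\]
Put $j=\dim P-p$. By Theorem \ref{hess}, the class $z_\delta$ contains a form $\beta$ with eigenvalues $\kappa\in\Gamma_j$. In a $\chi$-unitary coframe $(\zeta_\alpha)$ diagonalizing $\beta$,
\[
\chi^p\wedge\beta^a=p!\,a!\sum_{|I|=p+a}\sigma_a(\kappa_I)\bigwedge_{\alpha\in I}i\zeta_\alpha\wedge\bar\zeta_\alpha .
\]
The vector $\kappa_I$ is obtained by deleting $j-a$ entries of $\kappa$, so it lies in $\Gamma_a$. Hence $\chi^p\wedge\beta^a$ is strongly positive. Now let $\delta\to0$.
\end{proof}

\subsection{Kernels of higher rank}

\begin{lem}\label{big}
Let \eqref{seq} be given on an irreducible projective variety $W$, with $Q$ ample. If $\int_Wz^{\dim W}>0$, then $z$ is big.
\end{lem}

\begin{proof}
Bigness can be checked on a finite cover, so we may assume there is no twist. The derivation of the symmetric algebra induced by $Q\to L$ gives exact sequences
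\[
0\to M^{\otimes m}\to\Sym^mQ\to\Sym^{m-1}Q\otimes L\to0 .
\]
For $m\gg0$ the last two terms have no higher cohomology, so $H^i(W,M^{\otimes m})=0$ for $i\ge2$. Thus $h^0(M^{\otimes m})\ge\chi(M^{\otimes m})$, and the asymptotic Riemann--Roch theorem concludes the proof.
\end{proof}

\begin{prop}\label{ci}
Let $0\to K\to E\to L\to0$ be an exact sequence of $\Q$-twisted bundles on a projective manifold $P$ of dimension $p+j$, where $j\ge1$. Suppose that $E$ is ample of rank $r\ge2$, that $L$ has rank one, and that
\[
p\ge3(j+r-2)-2 .
\]
Let $\Lambda$ be a very ample linear system whose class is a multiple of $x=c_1(L)$. Then $K$ is nef on the intersection $Z$ of $p$ very general members of $\Lambda$.
\end{prop}

\begin{proof}
Let $\pi:\PP(K)\to P$ be the projection and $z$ the tautological class. Put $e=j+r-2$, so that $\dim\PP(K)=p+e$ and $p\ge3e-2$. Dividing $\pi^*E$ by the kernel of $\pi^*K\to\OO(1)$ gives a sequence \eqref{seq} on $\PP(K)$ with $Q$ nef.

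Fix an ample divisor $A$ on $\PP(K)$. Let $k\subset\C$ be a countable algebraically closed field over which all these data are defined. Put $R=\dim\Lambda$, and choose $H_1,\dots,H_p\in\Lambda$ such that $k(H_1,\dots,H_p)$ has transcendence degree $pR$ over $k$. Their intersection $Z$ is smooth. We must show that $z\cdot C\ge0$ for every irreducible curve $C\subset\pi^{-1}(Z)$. Since $z$ is ample on the fibres of $\pi$, we may assume that $\pi(C)$ is a curve.

Choose a point $w\in C$ which is generic over a countable field of definition of $C$ containing $k(H_1,\dots,H_p)$. Let $V$ be the smallest subvariety defined over $k$ that contains $w$, and let $v=\dim V\le p+e$. Then $V$ is irreducible and contains $C$. As $\pi(V)\cap Z$ contains a curve, $\dim\pi(V)>p$.

We now discard a few of the $H_i$, so that $w$ becomes a generic point of what the others cut out on $V$. Since $H_i$ passes through $\pi(w)$, its transcendence degree over $k(w,H_1,\dots,H_{i-1})$ is at most $R-1$. Let $I$ be the set of indices for which equality holds, and let $s=|I|$. Computing the transcendence degree of $k(w,H_1,\dots,H_p)$ over $k$ in two ways, we get
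\[
pR+1\le v+p(R-1)-(p-s).
\]
Hence $p-s\le v-p-1\le e-1$, and so
\begin{equation}\label{half}
v-s\le2e-1\le p-e+1\le s .
\end{equation}

Let $W=V\cap\bigcap_{i\in I}\pi^{-1}(H_i)$, and let $k'$ be the algebraic closure of $k(H_i:i\in I)$ in $\C$. By Bertini's theorem $W$ is irreducible of dimension $v-s$, and its class is a positive multiple of $x^s\cdot[V]$. By the choice of $I$, the field $k(w,H_i:i\in I)$ has transcendence degree $v+s(R-1)$ over $k$. So $w$ has transcendence degree $v-s$ over $k'$. In other words, $w$ lies in no proper subvariety of $W$ defined over $k'$.

Let $\varepsilon>0$ be rational. By \eqref{half} and Lemma \ref{FL}, every term in the expansion of
\[
\int_V(z+\varepsilon A)^{v-s}x^s
\]
is non-negative, and the term without $z$ is positive. Lemma \ref{big}, applied to $Q\langle\varepsilon A\rangle$, shows that $z+\varepsilon A$ is big on $W$. Global sections commute with field extension, so a multiple of this class is represented by an effective Cartier divisor on $W$ defined over $k'$. This divisor misses $w$, so it does not contain $C$. Therefore $(z+\varepsilon A)\cdot C\ge0$, and we let $\varepsilon\to0$.
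\end{proof}

\subsection{End of the proof}
Fix $l\ge0$. For a partition $\mu$ with at most $r$ parts, consider the following statement.

\smallskip
\noindent$\mathrm P(\mu,r)$: \emph{for every nef $\Q$-twisted bundle $E$ of rank $r$ on a projective manifold $X$ of dimension $|\mu|+l$, we have $S_\mu(E)\in\bC(X)$.}

\smallskip
\noindent\emph{Step 1: $\mathrm P((\mu_1,\mu_2),r)$ holds if $\mu_2\ge1$ and $l\le\mu_1-\mu_2+1$.}
Let $K$ be the universal kernel on $\PP(E)$, and let $P=\PP(K)$. As above, $P$ carries a sequence \eqref{seq} with $Q$ a quotient of the pull-back of $E$. Put $p=\mu_1+r-1$ and $a=\mu_2+r-2$. Then $\dim P=p+a+l$, and the hypothesis on $l$ says exactly that $\dim P\le2p$. By Proposition \ref{rankone}, $x^pz^a\in\bC(P)$. Two applications of \eqref{push} show that this class pushes forward to $S_\mu(E)$.

\smallskip
\noindent\emph{Step 2: if $\bar\mu\ne0$ and $\mu_1\ge3(l+|\bar\mu|)+2r-7$, then $\mathrm P(\bar\mu,r-1)$ implies $\mathrm P(\mu,r)$.}
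Put $P=\PP(E)$, $p=\mu_1+r-1$ and $j=l+|\bar\mu|$. Then $\dim P=p+j$ and $p\ge3(j+r-2)-2$. Twist the universal sequence by an ample $\Q$-divisor $\delta$ on $P$. Proposition \ref{ci} gives a smooth complete intersection $Z$ of dimension $j$, cut out by divisors proportional to $x+\delta$, on which $K\langle\delta\rangle$ is nef. By hypothesis $S_{\bar\mu}(K\langle\delta\rangle)|_Z\in\bC(Z)$. Lemma \ref{extend}(2) yields
\[
(x+\delta)^p\,S_{\bar\mu}(K\langle\delta\rangle)\in\bC(P).
\]
Let $\delta\to0$ and apply \eqref{push}.

\smallskip
\noindent\emph{Step 3: strict positivity.}
Under the hypotheses of Theorem \ref{A}, Step 1 gives $\mathrm P((\mu_{t-1},\mu_t),r-t+2)$. By \eqref{growth} we can apply Step 2 a total of $t-2$ times, and we obtain $\mathrm P(\mu,r)$.

Now let $E$ be ample and put $k=|\mu|$. Choose a very ample class $h$ and a rational $\varepsilon>0$ such that $E'=E\langle-\varepsilon h\rangle$ is nef. Then
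\begin{equation}\label{expand}
s_\lambda(E)=\sum_{i=0}^k\varepsilon^i\,S_\mu^{(i)}(E')\,h^i .
\end{equation}
The term $i=k$ is a positive multiple of $h^k$, so it lies in $\cC(X)$. For $i<k$ we use a product construction of Ross and Toma \cite{RT2}. Let $Z\subset X$ be the intersection of $i$ general divisors of class $h$, and let $\eta$ be the hyperplane class of $\PP^i$. The manifold $Z\times\PP^i$ again has dimension $n$, and $E'\langle\eta\rangle$ is nef on it. So $S_\mu(E'\langle\eta\rangle)\in\bC(Z\times\PP^i)$. Integrating over $\PP^i$ gives $S^{(i)}_\mu(E')|_Z\in\bC(Z)$. By Lemma \ref{extend}(2), the $i$-th term of \eqref{expand} lies in $\bC(X)$. Hence $s_\lambda(E)\in\cC(X)$. \qed

\begin{rmk}
If \eqref{growth} holds for $i=t-1$ as well, the induction can start from the Segre class $S_{(\mu_t)}$. In that case Theorem \ref{hess} is not needed.
\end{rmk}

\section{Proof of Theorem \ref{B}}\label{secB}

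The main case is $r=2$ and $\mu=(b+1,1)$, with $b\ge0$. Put
\[
N=b+3,\qquad m=\big\lceil\sqrt{b+4}\,\big\rceil .
\]
Then $2\le m\le N<m^2$. If $b\ge2$, we also have $N\ge2m-1$: this is clear for $m=3$, and for $m\ge4$ it follows from $N\ge(m-1)^2$.

In this section $P(\cdot)$ denotes the space of one-dimensional subspaces. Let $W$ be a vector space of dimension $N+m$. A surjection $\varphi:W\otimes\OO\to\OO(d)^{\oplus m}$ on $\PP^m$ has a kernel $G$ of rank $N$. Define
\begin{align*}
P_\varphi&=\{(y,[w]):w\in G_y\}\subset\PP^m\times P(W),\\
X_\varphi&=\{(y,V):V\subset G_y\}\subset\PP^m\times\Gr(2,W).
\end{align*}
Let $h$ and $\xi$ be the hyperplane classes of $\PP^m$ and $P(W)$, with Fubini--Study forms $\omega_h$ and $\omega_\xi$. Let $Q$ be the dual of the tautological subbundle on $\Gr(2,W)$, and put
\[
\alpha_\tau=S_{(b+1,1)}(Q\langle-\tau h\rangle).
\]
This class has degree $b+2$, while $\dim X_\varphi=(b+2)+(b+m)$.

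\subsection{A determinantal model}
Take for $W$ a general subspace of $\Hom(\C^{m+1},\C^m)$ of dimension $N+m$. Let $\varphi_1(w)=wy$, so that $d=1$. At a given point $y$, surjectivity of $\varphi_1$ fails in codimension $N+1>m$. So $\varphi_1$ is surjective everywhere.

\begin{prop}\label{model}
For every $\tau>0$ there is a closed strongly positive $(b+m,b+m)$ form $\Omega$ on $X_{\varphi_1}$ with $\int\alpha_\tau\wedge\Omega<0$.
\end{prop}

Write $X=X_{\varphi_1}$ and $P=P_{\varphi_1}$. The elements of $G_y$ are maps $\C^{m+1}/y\to\C^m$. Their determinant $f$ defines a divisor $D\subset P$ of class $m\xi-h$. We shall see that a positive current in $\alpha_\tau$ must charge the set of lines contained in $D$, and that this set cannot carry it. The second part is a rigidity argument for Schubert classes, in the spirit of \cite{Bry}.

\begin{proof}
\emph{Step 1: the divisor $D$.}
The variety of all pairs $(y,[w])$ with $w\in\Hom(\C^{m+1},\C^m)$, $wy=0$ and $\operatorname{rk}w<m$ is irreducible. Its image in the projective space of matrices has codimension two, and $\dim P(W)\ge4$. By Bertini's theorem $D$ is irreducible.

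For $y$ in a dense Zariski open set $Y^\circ\subset\PP^m$, the space $G_y$ has the following properties of a general $N$-dimensional space of $m\times m$ matrices.
\begin{itemize}
\item If $b\le1$, then $D_y$ is a smooth conic or a smooth cubic surface, since the determinant is singular only in codimension four. So $D_y$ contains only finitely many lines.
\item If $b\ge2$, then
\begin{equation}\label{generic}
\text{no functional $w\mapsto c\,w\,a$ with $a\ne0$, $c\ne0$ vanishes on $G_y$.}
\end{equation}
Here $a$ is a vector and $c$ a covector. Indeed, these functionals form a projective variety of dimension $2m-2<N$.
\end{itemize}
Let $D^\circ\subset D$ be the set where $y\in Y^\circ$ and the differential $df_w$ of $f|_{G_y}$ is non-zero. If $b\le1$, we also remove all lines contained in the fibres $D_y$. Then $D^\circ$ is a dense Zariski open subset of $D$, smooth over $\PP^m$, and its matrices have corank one. Put
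\[
\Sigma=\{(y,V)\in X:P(V)\subset D_y\},\qquad
\Sigma^\circ=\{(y,V)\in\Sigma:P(V)\text{ meets }D^\circ\}.
\]

\smallskip
\emph{Step 2: a current charging $\Sigma^\circ$.}
Suppose that the proposition is false. Then $\Omega\mapsto\int\alpha_\tau\wedge\Omega$ is a linear functional on the closed real $(b+m,b+m)$ forms which is non-negative on the strongly positive ones. Every real form becomes strongly positive after adding a large multiple of a power of a K\"ahler form. By the extension theorem of M.~Riesz, the functional extends to a positive current $\Theta$. This current vanishes on exact forms of type $(b+m,b+m)$, so $\ddb\Theta=0$.

Let $F$ be the variety of triples $(y,[w],V)$ with $w\in V\subset G_y$. Its projections $\pi:F\to X$ and $g:F\to P$ have fibres $\PP^1$ and $\PP^{b+1}$. The Chern roots of $\pi^*Q\langle-\tau h\rangle$ are $x=\xi-\tau h$ and a class $z$ of degree one on the fibres of $g$. Since $\pi^*\alpha_\tau=\sum_{i=1}^{b+1}x^{b+2-i}z^i$, we have $g_*\pi^*\alpha_\tau=\xi-\tau h$. So $\psi=g_*\pi^*\Theta$ is a positive $\ddb$-closed $(1,1)$ current which pairs with closed forms as $\xi-\tau h$ does.

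Put $e=\dim P=\dim P(W)$. As $P$ has class $(\xi+h)^m$ in $\PP^m\times P(W)$, we have $\int_P\xi^{e-i}h^i=\binom mi$. Therefore
\[
\int_P(\xi-\tau h)(m\xi-h)\,\xi^{e-2}=-\tau\binom{m+1}2 .
\]
Let $\vartheta$ be the Chern form of a smooth metric on $\OO(D)$. The closed forms $\vartheta+\frac{i}{2\pi}\partial\bar\partial\log(|f|^2+\varepsilon)$ represent $m\xi-h$ and are bounded below by $\frac{\varepsilon}{|f|^2+\varepsilon}\vartheta$. Hence
\[
-\tau\binom{m+1}2\ge\int_P\frac{\varepsilon}{|f|^2+\varepsilon}\,\psi\wedge\vartheta\wedge\omega_\xi^{e-2}.
\]
Letting $\varepsilon\to0$, we see that $\psi$ charges $D$.

By Lemma \ref{tangent} and the remarks following it, $\psi$ charges $D^\circ$. So does the measure $\psi\wedge\omega_h^m\wedge\omega_\xi^{b+1}$, because $\omega_h^m\wedge\omega_\xi^{b+1}$ is a volume form on $D^\circ$. Thus $\pi^*(\Theta\wedge\omega_h^m)$ charges $g^{-1}(D^\circ)$. The coefficients of this current are locally products of measures on $X$ with Lebesgue measure on the fibres of $\pi$. Outside $\Sigma^\circ$, these fibres meet $g^{-1}(D^\circ)$ in finite sets. By Fubini's theorem,
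\begin{equation}\label{charge}
\mathbf 1_{\Sigma^\circ}\,\Theta\wedge\omega_h^m\ne0 .
\end{equation}
If $b\le1$, then $\Sigma^\circ$ is empty and we have a contradiction. From now on let $b\ge2$.

\smallskip
\emph{Step 3: pointwise constraints.}
The cotangent space at $(y,V)$ of the fibre $\Gr(2,G_y)$ is $V\otimes U$, where $U=(G_y/V)^*$ has dimension $b+1$. Let $\theta$ be the density of $\Theta$ with respect to its trace measure. Define a Hermitian form $H$ on $\bigwedge^b(V\otimes U)$ by
\[
\theta\wedge\omega_h^m\wedge i^{b^2}\sigma\wedge\bar\sigma'=H(\sigma,\sigma')\,d\mathrm{vol}_X .
\]
It is non-negative on decomposable vectors, and it vanishes if and only if $\theta\wedge\omega_h^m$ does. We show that $H=0$ almost everywhere on $\Sigma^\circ$, which contradicts \eqref{charge}.

Let $v_1,v_2$ be a basis of $V$. Let $J\subset\bigwedge^b(V\otimes U)$ be spanned by the vectors
\begin{equation}\label{gens}
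(v_1\otimes\phi)\wedge(v_2\otimes\phi)\wedge\zeta_3\wedge\dots\wedge\zeta_b,\qquad\phi\in U,\quad\zeta_i\in V\otimes U .
\end{equation}
Give $Q$ the metric induced by a Hermitian product on $W$. The Chern form $c_1(Q)$ is K\"ahler on $\Gr(2,W)$. The Chern form $c_2(Q)$ is a positive multiple of the average of $\sigma_\phi\wedge\bar\sigma_\phi$ over unit vectors $\phi\in(W/V)^*$, where $\sigma_\phi=(v_1\otimes\phi)\wedge(v_2\otimes\phi)$. On $\Gr(2,N)$ the class $c_2\cdot S_{(b+1,1)}=S_{(b+2,2)}$ vanishes, since $b+2>N-2$. So the positive measure $\Theta\wedge\omega_h^m\wedge c_2(Q)\wedge c_1(Q)^{b-2}$ has total mass zero. It follows that, almost everywhere, $H(\sigma,\sigma)=0$ for all vectors $\sigma$ in \eqref{gens}. These depend holomorphically on $(\phi,\zeta_3,\dots,\zeta_b)$, so polarization gives
\begin{equation}\label{HJ}
H(J,J)=0 .
\end{equation}

Let $\Sigma_1\subset\Sigma$ be the closed subset where the square matrices in $V$ have a common non-zero kernel vector. At a point of $\Sigma_1$, let $\mathcal N\subset V\otimes U$ be spanned by the fibrewise differentials of the holomorphic functions vanishing on $\Sigma_1$. At a point of $\Sigma\setminus\Sigma_1$, define $\mathcal N$ in the same way using $\Sigma$. Put $I=\mathcal N\wedge\bigwedge^{b-1}(V\otimes U)$.

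Let $u$ be one of finitely many local generators of the relevant ideal, and let $\rho$ be decomposable of degree $b-1$. The Hermitian form $\zeta\mapsto H(\zeta\wedge\rho,\zeta\wedge\rho)$ is semi-positive. By Lemma \ref{tangent} it vanishes at $du$, almost everywhere on the set in question. So $H(du\wedge\rho,\zeta\wedge\rho)=0$ for all $\zeta$. Polarizing in $\rho$ gives
\begin{equation}\label{HI}
H(I,\,\cdot\,)=0\quad\text{almost everywhere on }\Sigma .
\end{equation}
In view of \eqref{HJ} and \eqref{HI}, it remains to prove that $I+J=\bigwedge^b(V\otimes U)$ at every point of $\Sigma^\circ$.

\smallskip
\emph{Step 4: linear algebra.}
Suppose that a non-zero functional vanishes on $I+J$. Modulo $J$, the product $\bigwedge_i(w_i\otimes\phi_i)$ is alternating in the $\phi_i\in U$, hence symmetric in the $w_i\in V$. So the functional has the form
\[
\textstyle\bigwedge_i(w_i\otimes\phi_i)\longmapsto\phi_1\wedge\dots\wedge\phi_b\wedge\Pi(w_1\cdots w_b)\in\bigwedge^{b+1}U\cong\C
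\]
for a non-zero linear map $\Pi:\Sym^bV\to U$. Its vanishing on $I$ means that
\begin{equation}\label{star}
\sum_i\phi_i\wedge\Pi(w_i\,s)=0\qquad\text{for all }\sum_iw_i\otimes\phi_i\in\mathcal N,\quad s\in\Sym^{b-1}V .
\end{equation}

Differentiating the equations $f|_V=0$ of $\Sigma$ shows that $w\otimes df_w\in\mathcal N$ for every $w\in V$. Hence $df_w\wedge\Pi(ws)=0$. Since $b\ge2$, there is $s'\in\Sym^{b-2}V$ with $\Pi(ww's')\ne0$ for general $w,w'\in V$. This vector is proportional to both $df_w$ and $df_{w'}$, which are non-zero. Therefore all the $df_w$ are multiples of a single $\phi\in U$, and $\Pi$ takes values in $\C\phi$. Choose $s$ such that $\Pi(ws)=\eta(w)\phi$ with $0\ne\eta\in V^*$. Then \eqref{star} says that
\begin{equation}\label{tang}
\mathcal N\text{ annihilates the tangent vector }\eta\otimes\nu\text{ for every }\nu\in G_y\text{ with }\phi(\nu)=0 .
\end{equation}

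A general $w\in V$ has corank one. If $wa=0$ and $cw=0$ with $a,c\ne0$, then $df_w$ is proportional to $\nu\mapsto c\,\nu\,a$. By \eqref{generic}, sending $([a],[c])$ to this functional defines a morphism $\PP^{m-1}\times\PP^{m-1}\to P(G_y^*)$. It is given by sections of an ample line bundle, so it is finite. Hence $[a]$ and $[c]$ do not depend on $w$. In particular $Va=0$, so our point lies in $\Sigma_1$, and $\mathcal N$ is defined by the ideal of $\Sigma_1$.

The maximal minors of the $2m\times m$ matrix with blocks $v_1,v_2$ vanish on $\Sigma_1$, and this matrix has rank $m-1$ at our point. A first order variation is annihilated by the differentials of these minors only if it maps $a$ into the image of the matrix. So, by \eqref{tang}, for every $\nu\in G_y$ with $c\,\nu\,a=0$ there is a vector $\dot a$ such that
\[
\eta(w)\,\nu a+w\dot a=0\qquad\text{for all }w\in V .
\]
By \eqref{generic} we have $G_ya=\C^m$, so $\nu a$ runs through the whole hyperplane $\ker c$. Taking $w$ with $\eta(w)=1$, we see that the vectors $\dot a$, together with $a$, span $\C^{m+1}/y$. Now take a non-zero $w\in\ker\eta$. It kills $a$ and every $\dot a$, so $w=0$. This contradiction completes the proof.
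\end{proof}

\subsection{Deforming the model}
The bundle $Q\langle-\tau h\rangle$ is not nef on $X_{\varphi_1}$. We make it nef by passing to a cover and deforming. General matrices of forms of high degree were used to produce ample bundles by Gieseker \cite{Gie}; see also \cite{HK} for ample deformations, and \cite{OAI} for the use of power maps.

Let $d=N+m$. Let $\varphi_0$ be the pull-back of $\varphi_1$ under the map $[y_i]\mapsto[y_i^d]$ of $\PP^m$. There is a finite surjective morphism $\rho:X_{\varphi_0}\to X_{\varphi_1}$ with $\rho^*\alpha_{\tau/d}=\alpha_\tau$.

Suppose that $m$ forms of degree $d$ on $\PP^m$ have infinitely many common zeros. Then one of them vanishes on a positive-dimensional component of the zero set of the preceding ones, which imposes at least $d+1$ conditions. So such $m$-tuples form a cone of codimension at least $d+1>\dim W$. For general $\varphi$ of degree $d$, the projection $P_\varphi\to P(W)$ is therefore finite, and $\xi$ is ample on $P_\varphi$.

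Choose one such $\varphi$ and a rational $\tau>0$ for which $\xi-\tau h$ is ample on $P_\varphi$. Ampleness is Zariski open in families. So, \emph{with this fixed $\tau$}, the class $\xi-\tau h$ is ample on $P_\varphi$ for surjections $\varphi$ arbitrarily close to $\varphi_0$. For these $\varphi$, the bundle $Q\langle-\tau h\rangle$ is nef on $X_\varphi$, because its tautological class is the pull-back of $\xi-\tau h$.

Take $\Omega$ from Proposition \ref{model} with parameter $\tau/d$. Adding a small multiple of a power of a K\"ahler form to $\rho^*\Omega$, we get a class $\gamma\in\cC(X_{\varphi_0})$ with $\alpha_\tau\cdot\gamma<0$. The cohomology of $X_{\varphi_0}$ is generated by $h$ and the Chern classes of $Q$, so $\gamma$ extends to $\PP^m\times\Gr(2,W)$. By Lemma \ref{extend}(1), the extension restricts to an element of $\cC(X_\varphi)$ for $\varphi$ near $\varphi_0$. The number $\int_{X_\varphi}\alpha_\tau\cdot\gamma$ does not depend on $\varphi$, so it remains negative.

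\subsection{Arbitrary partitions and ranks}
Call $(X,E,\Omega)$ a \emph{negative triple of type $(\mu,r,l)$} if $X$ is a projective manifold of dimension $|\mu|+l$, $E$ is a nef $\Q$-twisted bundle of rank $r$, and $\Omega$ is a closed strongly positive $(l,l)$ form with $\int_XS_\mu(E)\wedge\Omega<0$. We have just constructed one of type $((b+1,1),2,b+m)$. Four operations now finish the proof.

\smallskip
(1) \emph{We may always assume that $E$ is an ordinary ample bundle.} Twist by a small ample $\Q$-divisor, and pull back to a smooth finite cover on which the twist becomes integral.

\smallskip
(2) \emph{Type $((\mu_1,\mu_2),2,l)$ yields type $((\mu_1+1,\mu_2+1),2,l)$.} Let $X'=P(E\oplus\OO)$, let $E'$ be the universal quotient of rank two, which is nef, and let $\Omega'$ be the pull-back of $\Omega$. The summand $\OO$ gives a section of $E'$ vanishing transversally along $P(\OO)\cong X$, and $E'$ restricts to $E$ there. Since $S_{(\mu_1+1,\mu_2+1)}=c_2\cdot S_{(\mu_1,\mu_2)}$ in rank two, the intersection number is unchanged.

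\smallskip
(3) \emph{If $\mu$ has at most $r$ parts, type $((\mu_i,\mu_{i+1}),2,l)$ yields type $(\mu,r,l)$.} Pad $\mu$ with zeros to length $r$. On $X\times\prod_{j\ne i,i+1}\PP^{\mu_j}$, take the direct sum of $E$ and the $r-2$ hyperplane bundles, together with the pull-back of $\Omega$. The intersection number is unchanged, because the coefficient of $\prod_{j\ne i,i+1}x_j^{\mu_j}$ in $S_\mu(x_1,\dots,x_r)$ is $S_{(\mu_i,\mu_{i+1})}(x_i,x_{i+1})$. Indeed, in a semistandard tableau contributing to this coefficient, the entries at most $j$ fill the first $j$ rows for every $j\ne i$.

\smallskip
(4) \emph{Type $(\mu,r,l)$ yields type $(\mu,r,l+1)$.} Multiply $X$ by $\PP^1$, and wedge $\Omega$ with the Fubini--Study form.

\smallskip
Given $\lambda$ as in Theorem \ref{B}, put $b=b(\lambda)$ and choose $i<\lambda_1$ with $\mu_i-\mu_{i+1}=b$. Since $\mu_{i+1}\ge1$, repeated use of (2) leads from $(b+1,1)$ to $(\mu_i,\mu_{i+1})$. Then (3), (4) and (1) give the required example for every $l\ge b+m$. \qed

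\begin{thebibliography}{FLZZ}

\bibitem[Bas]{Bas} G. Bassanelli, \emph{A cut-off theorem for plurisubharmonic currents}, Forum Math. \textbf{6} (1994), 567--595.

\bibitem[BG]{BG} S. Bloch and D. Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. \textbf{12} (1971), 112--117.

\bibitem[Bry]{Bry} R. Bryant, \emph{Rigidity and quasi-rigidity of extremal cycles in Hermitian symmetric spaces}, arXiv:math/0006186.

\bibitem[CNX]{CNX} G. Chen, S. Nie and Y. Xu, \emph{A numerical criterion for complex Hessian type equations on projective manifolds}, arXiv:2608.03815.

\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DF]{DF} S. Diverio and F. Fagioli, \emph{Pointwise universal Gysin formulae and applications towards Griffiths' conjecture}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{23} (2022).

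\bibitem[Du]{Du} Y.-H. Du, \emph{Griffiths positivity does not imply positivity of the top Chern form}, arXiv:2610.05931.

\bibitem[DX]{DX} Y.-H. Du and S.-Y. Xie, \emph{Ample vector bundles without Griffiths-semipositive metrics}, arXiv:2609.26504.

\bibitem[Fin]{Fin} S. Finski, \emph{On characteristic forms of positive vector bundles, mixed discriminants and pushforward identities}, arXiv:2009.13107.

\bibitem[FLZZ]{FLZZ} J. Fu, X. Li, D. Zhang and Z. Zhang, \emph{Nakai--Moishezon type criteria for Hessian type equations on compact K\"ahler manifolds}, arXiv:2609.40238.

\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, \emph{Positive polynomials for ample vector bundles}, Ann. of Math. \textbf{118} (1983), 35--60.

\bibitem[Gie]{Gie} D. Gieseker, \emph{$p$-ample bundles and their Chern classes}, Nagoya Math. J. \textbf{43} (1971), 91--116.

\bibitem[Gri]{Gri} P. Griffiths, \emph{Hermitian differential geometry, Chern classes, and positive vector bundles}, Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 185--251.

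\bibitem[Gul]{Gul} D. Guler, \emph{On Segre forms of positive vector bundles}, Canad. Math. Bull. \textbf{55} (2012), 108--113.

\bibitem[HK]{HK} J. Huizenga and J. Kopper, \emph{Ample stable vector bundles on rational surfaces}, Comm. Algebra \textbf{50} (2022).

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[OAI]{OAI} OpenAI, \emph{Ample rank-two bundles on the quadric surface without Griffiths-positive metrics}, preprint, September 2026, github.com/openai/math.

\bibitem[RT1]{RT1} J. Ross and M. Toma, \emph{Hodge--Riemann bilinear relations for Schur classes of ample vector bundles}, arXiv:1905.13636.

\bibitem[RT2]{RT2} J. Ross and M. Toma, \emph{On Hodge--Riemann cohomology classes}, arXiv:2106.11285.

\bibitem[Wan]{Wan} X. Wan, \emph{Positivity of the third Chern form for Griffiths positive vector bundles}, arXiv:2601.10424.

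\bibitem[Xia]{Xiao} J. Xiao, \emph{On the positivity of high-degree Schur classes of an ample vector bundle}, arXiv:2007.12425.

\end{thebibliography}

\end{document}
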